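\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\def\R{{\bf R}}
\def\C{{\bf C}}

\begin{document}

\begin{center}
{\LARGE\bf Symmetric Monopoles and Fermat Curves}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
We give a short proof of the theorems of Hitchin, Manton and Murray on
$SU(2)$ monopoles with the symmetry of a regular solid. A single formula,
built from a parametrization of the arc $u^k+v^k=1$, solves Nahm's equations
and their boundary conditions for both the tetrahedral $3$-monopole and the
octahedral $4$-monopole. It gives the spectral curves in terms of one beta
integral, without elliptic functions. The icosahedral $6$-monopole is
excluded without solving any equation: by Schur's lemma, a monopole of
charge $2$ mod $4$ cannot even have tetrahedral symmetry.

\medskip
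\centerline{AMS classification scheme numbers: 53C07, 81T13}

\section{Introduction}
\label{sec:intro}

An $SU(2)$ Bogomolny monopole of charge $k$ is determined by an algebraic
curve, its spectral curve, but it is hard to decide which curves occur.
Hitchin, Manton and Murray \cite{HMM} showed that
\begin{eqnarray}
\eta^3+ia\zeta(\zeta^4-1)&=&0, \label{eq:tet}\\
\eta^4+a(\zeta^8+14\zeta^4+1)&=&0 \label{eq:oct}
\end{eqnarray}
occur for explicit values of $a$, and belong to monopoles with tetrahedral
and octahedral symmetry respectively. They also showed that no monopole of
charge $6$ has icosahedral symmetry. In this paper we give a simpler proof
of all three results.

The argument of \cite{HMM} reduces Nahm's equations to a two-dimensional
space of invariant triples of matrices. For each group in turn, the triples
are computed from Klein's polynomials, the equations are integrated by
Weierstrass functions, and the residues at the various poles are examined.
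Parts of this have since been streamlined. Houghton and Sutcliffe \cite{HS}
wrote the tetrahedral matrices in terms of one complex function, and we use
their form in Section~\ref{sec:tetra}; for related reductions see
\cite{BM,BD}. Merabet \cite{Mer} put the reduced equations in a normal form
depending only on $k$ and integrated it, leaving aside the choice of
matrices and the boundary conditions. Our equations (\ref{eq:ab}) are
linearly equivalent to his.

There are two other approaches. One uses the function theory of the spectral
curve \cite{HMR,NR,BE}. Its periods determine $a$, but smoothness of the
monopole is then a separate problem. The other uses Jarvis's classification
of monopoles by rational maps \cite{Jar,HMS}. Once that classification is
granted, it quickly decides which symmetries occur, but it does not give the
spectral curves.

Our idea is to build the boundary conditions into the ansatz. We write the
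Nahm matrices as a combination of their own two residues, an irreducible
triple $R$ and its complex conjugate:
$$
T=\frac{u'}{u}\,R+\frac{v'}{v}\,\overline R,\qquad u^k+v^k=1.
$$
The poles are then at the two ends of an arc, with the right residues, and
the reality condition is the symmetry $u\leftrightarrow v$. Nahm's equations
come down to one commutation relation for the real part of $R$, and the
spectral curve to the determinant of its imaginary part. Each takes a few
lines to compute by hand. The only monopole theory we use is the general
correspondence between monopoles, Nahm data and spectral curves, which is
also the starting point of \cite{HMM}.

Section~\ref{sec:monopoles} states this correspondence, and
Section~\ref{sec:Nahm} establishes the formula above. In
Sections~\ref{sec:tetra} and \ref{sec:octa} we apply it to obtain the
tetrahedral monopole (Theorem~\ref{th:tetra}) and the octahedral monopole
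(Theorem~\ref{th:octa}). Section~\ref{sec:icosa} proves the non-existence
result in a stronger form (Theorem~\ref{th:icosa}), and depends only on
Section~\ref{sec:monopoles}.

The reader comparing formulae should know that the octahedral constant is
misprinted in the arXiv text of \cite{HMM}. It appears there as
$3\Gamma(\frac14)^8/64\pi^2$, and the denominator should be $1024\pi^2$. We
believe the corrected value is already in the later literature, and claim no
credit for it. At the end of Section~\ref{sec:octa} we locate the slip and
show that the printed value cannot be right.

\section{Monopoles and Nahm data}
\label{sec:monopoles}

A monopole is a gauge equivalence class of solutions of
$\star F_A=\nabla_A\phi$ on $\R^3$, with gauge group $SU(2)$ and the boundary
conditions of \cite{AH}. In particular $|\phi|\to1$ at infinity. Its spectral
curve lies in the space $TP_1$ of oriented lines in $\R^3$, on which we use
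the standard coordinates $(\eta,\zeta)$. Put
$$
y=(y_1,y_2,y_3)=\bigl(1-\zeta^2,\ i(1+\zeta^2),\ -2\zeta\bigr),
$$
so that $y\cdot y=0$ and the lines through $x\in\R^3$ form the curve
$\eta=x\cdot y$. A point of $TP_1$ is thus a pair $(\eta,y)$, with $y$ a
non-zero null vector, up to a common factor, and a rotation $g$ acts by
$(\eta,y)\mapsto(\eta,gy)$. We have
\begin{equation}
y_1y_2y_3=2i\zeta(\zeta^4-1),\qquad
y_1^4+y_2^4+y_3^4=2(\zeta^8+14\zeta^4+1).
\label{eq:inv}
\end{equation}
The first expression is unchanged by cyclic permutations and pairs of sign
changes, and the second by all signed permutations. So the curve
(\ref{eq:tet}) has tetrahedral symmetry and (\ref{eq:oct}) has octahedral
symmetry.

{\em Nahm data} of charge $k$ are a triple $T=(T_1,T_2,T_3)$ of $k\times k$
matrix functions of $s$, meromorphic near $[0,2]$, with the following
properties. Here and below, ``etc.'' stands for the cyclic permutations of a
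relation.
\begin{itemize}
\item[(N1)] $T_3'=[T_1,T_2]$, etc.
\item[(N2)] $T$ is regular on $(0,2)$ and has simple poles at $0$ and $2$.
At each pole the three residues act irreducibly on $\C^k$.
\item[(N3)] For $0<s<2$, $T_j(s)$ is antihermitian and $T_j(2-s)=T_j(s)^T$.
\end{itemize}

We quote the following from Nahm and Hitchin \cite{Nahm,Hit,Hit1}; see also
\cite{Don} and \cite[Chapter 16]{AH}.
{\em Monopoles of charge $k$ correspond bijectively to Nahm data of charge
$k$ modulo conjugation by constant real orthogonal matrices. Rotating the
monopole rotates the vector $T$. The polynomial
$$
P(\eta,\zeta)=\det(\eta+i\,y\cdot T(s))
$$
is independent of $s$, and $P=0$ is the spectral curve. This curve
determines the monopole.} In particular, a rotation which preserves the
curve preserves the monopole.

By an {\em irreducible triple} we mean antihermitian matrices $R_1,R_2,R_3$
which act irreducibly on $\C^k$ and satisfy
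\begin{equation}
[R_1,R_2]=-R_3,\quad\hbox{etc.}
\label{eq:R}
\end{equation}
By (N1), the residues of Nahm data are of this kind. Let
$e_j=-i\sigma_j\in\mathfrak{su}(2)$, with $\sigma_j$ the Pauli matrices, be
the quaternion units: $e_j^2=-1$ and $e_1e_2=-e_2e_1=e_3$, etc. Then
(\ref{eq:R}) says that $-\frac12e_j\mapsto R_j$ is a representation of
$\mathfrak{su}(2)$. On an irreducible summand of dimension $d$, the largest
eigenvalue of $-R_3^2$ is $(d-1)^2/4$. So the representation is irreducible
as soon as $-R_3^2$ has the eigenvalue $(k-1)^2/4$.

\section{Solutions to Nahm's equations from Fermat curves}
\label{sec:Nahm}

Fix $k\ge2$. The substitution $t=u^k$ and Euler's beta integral evaluate the
constant
\begin{equation}
\kappa=\frac12\int_0^1(1-u^k)^{\frac1k-1}\,du
=\frac{\Gamma(\frac1k)^2}{2k\,\Gamma(\frac2k)}.
\label{eq:kappa}
\end{equation}
Define $u(s)$ and $v(s)$ by
\begin{equation}
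u'=\kappa v^{k-1},\qquad v'=-\kappa u^{k-1},\qquad u(0)=0,\quad v(0)=1.
\label{eq:uv}
\end{equation}
These are classical generalizations of the sine and cosine, studied for
$k=3$ by Dixon \cite{Dix}. What we need about them can be read off from
(\ref{eq:uv}). The point $(u,v)$ moves along the arc $u^k+v^k=1$ in the
positive quadrant from $(0,1)$ to $(1,0)$. By (\ref{eq:kappa}) it arrives at
$s=2$. So $u$ and $v$ are analytic near $[0,2]$ and positive on $(0,2)$. The
pair $(v(2-s),u(2-s))$ also solves (\ref{eq:uv}), whence $v(s)=u(2-s)$.

Put $\alpha=u'/u$ and $\beta=v'/v$, so that $\beta(s)=-\alpha(2-s)$. On
$[0,2]$ the only pole of $\alpha$ is at $0$ and the only pole of $\beta$ is
at $2$. Both are simple, with residue $1$. Differentiating (\ref{eq:uv})
gives $u''=(k-1)\beta u'$ and $v''=(k-1)\alpha v'$, that is,
\begin{equation}
\alpha'=-\alpha^2+(k-1)\alpha\beta,\qquad
\beta'=-\beta^2+(k-1)\alpha\beta.
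\label{eq:ab}
\end{equation}

\begin{prop}
\label{prop:main}
Let $R$ be an irreducible triple of $k\times k$ matrices. Write
$R_j=\frac12X_j+iY_j$ with $X_j$ and $Y_j$ real, and suppose that
\begin{equation}
[X_1,X_2]=(k-2)X_3,\quad\hbox{etc.}
\label{eq:X}
\end{equation}
Then $T_j=\alpha R_j+\beta\overline R_j$ are the Nahm data of a monopole of
charge $k$, whose spectral curve is
$$
\eta^k+4(-\kappa)^k\det(y\cdot Y)=0.
$$
\end{prop}

\noindent{\it Proof:}
The residues of $T$ are $R$ and $\overline R$, which are both irreducible
triples, so (N2) holds. The $T_j$ are antihermitian, and since
$R_j^T=-\overline R_j$,
$$
T_j(2-s)=-\beta(s)R_j-\alpha(s)\overline R_j=T_j(s)^T.
$$
This is (N3). Substituting $X_j=R_j+\overline R_j$ in (\ref{eq:X}) and using
(\ref{eq:R}), we find
$[R_1,\overline R_2]+[\overline R_1,R_2]=(k-1)(R_3+\overline R_3)$. Hence
$$
[T_1,T_2]=-\alpha^2R_3-\beta^2\overline R_3
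+(k-1)\alpha\beta(R_3+\overline R_3),\quad\hbox{etc.}
$$
By (\ref{eq:ab}) the right side is $T_3'$, which proves (N1).

Now fix $\zeta$ and write $P=\eta^k+a_1\eta^{k-1}+\dots+a_k$. Each $a_m$ is
a homogeneous polynomial of degree $m$ in $\alpha$ and $\beta$. As
$(y\cdot e)^2=-y\cdot y=0$, the element $y\cdot e$ of $\mathfrak{sl}(2,\C)$
is nilpotent, and so $y\cdot R$ is nilpotent. The polynomial $a_m$ therefore
vanishes when $\beta=0$, and is divisible by $\beta$. As $s\to0$ we have
$\alpha=O(s^{-1})$ and $\beta=-\kappa u^{k-1}/v=O(s^{k-1})$, so
$a_m=O(s^{k-m})$. But $a_m$ does not depend on $s$. Thus $a_m=0$ for $m<k$.

We evaluate $a_k=\det(i\,y\cdot T)$ at $s=1$. There $u=v=2^{-1/k}$, so
$\beta=-\alpha$ and $\alpha^k=2^{2-k}\kappa^k$. Hence
$i\,y\cdot T(1)=-2\alpha\,y\cdot Y$, whose determinant is
$4(-\kappa)^k\det(y\cdot Y)$. \hfill$\square$

\medskip
\noindent{\bf Remark:}
The case $k=2$ checks the normalization. Take $R_j=-\frac12e_j$, in a basis
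where $R_3$ is real and $R_1,R_2$ are imaginary. Then $\kappa=\pi/4$ and
$\det(y\cdot Y)=\zeta^2$. We recover the curve
$\eta^2+\frac14\pi^2\zeta^2=0$ of the axially symmetric $2$-monopole
\cite{Hit}.

\section{Tetrahedral symmetry}
\label{sec:tetra}

Let $k=3$ and let $E_{lm}$ be the matrix units. As in \cite{HS}, up to a
change of basis, consider the antihermitian matrices
$$
A_1(z)=zE_{23}-\bar zE_{32},\quad
A_2(z)=zE_{31}-\bar zE_{13},\quad
A_3(z)=zE_{12}-\bar zE_{21}.
$$
They satisfy
\begin{equation}
[A_1(z),A_2(z)]=z^2E_{21}-\bar z^2E_{12}=-A_3(\bar z^2),\quad\hbox{etc.}
\label{eq:A}
\end{equation}
Take $R_j=A_j(z)$ with $z=e^{\pm2\pi i/3}$. Since $\bar z^2=z$, equation
(\ref{eq:A}) gives (\ref{eq:R}). The triple is irreducible because
$-R_3^2=E_{11}+E_{22}$ has the eigenvalue $1$. Also
$X_j=A_j(z+\bar z)=A_j(-1)$, so (\ref{eq:X}) is the case $z=-1$ of
(\ref{eq:A}). Finally
$$
y\cdot Y=\pm\frac{\sqrt3}{2}
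\begin{pmatrix}0&y_3&y_2\\ y_3&0&y_1\\ y_2&y_1&0\end{pmatrix},
\qquad
\det(y\cdot Y)=\pm\frac{3\sqrt3}{4}\,y_1y_2y_3.
$$
By Proposition~\ref{prop:main} and (\ref{eq:inv}), the curve (\ref{eq:tet})
is a spectral curve for $a=\mp6\sqrt3\,\kappa^3$. The duplication formula
$\Gamma(\frac16)\Gamma(\frac23)=2^{2/3}\sqrt\pi\,\Gamma(\frac13)$ turns
(\ref{eq:kappa}) into
$\kappa^3=\Gamma(\frac16)^3\Gamma(\frac13)^3/864\pi^{3/2}$, and we have proved

\begin{theorem}
\label{th:tetra}
For each of the two values
$$
a=\pm\frac{\Gamma(\frac16)^3\Gamma(\frac13)^3}{48\sqrt3\,\pi^{3/2}}
$$
there is a tetrahedrally symmetric monopole of charge $3$ with spectral
curve $\eta^3+ia\zeta(\zeta^4-1)=0$.
\end{theorem}

\section{Octahedral symmetry}
\label{sec:octa}

Let $k=4$. It is classical that the four-dimensional irreducible
representation of the binary octahedral group is a tensor product of two
two-dimensional ones, and this suggests working on $\C^2\otimes\C^2$. With
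$\omega=e^{2\pi i/3}$, put
$$
N_j=\begin{pmatrix}0&\omega^j\\ \omega^{-j}&0\end{pmatrix},\qquad
R_j=(\tfrac12+N_j)\otimes e_j.
$$
The $N_j$ are hermitian, so the $R_j$ are antihermitian. We have
$N_1+N_2+N_3=0$ and $N_1N_2+N_2N_1=-1$, etc. Since the $e_j$ anticommute,
$$
[R_1,R_2]=(\tfrac12+N_1+N_2+N_1N_2+N_2N_1)\otimes e_3=-R_3,\quad\hbox{etc.}
$$
The triple is irreducible because $-R_3^2=(\frac12+N_3)^2\otimes1$ has the
eigenvalue $9/4$.

We must choose the basis in which complex conjugates are taken. The
antiunitary map $J(z_1,z_2)=(-\bar z_2,\bar z_1)$ has square $-1$. It
commutes with $\mathfrak{su}(2)$, and so anticommutes with
$N_j\in i\,\mathfrak{su}(2)$. Then $J\otimes J$ is an antiunitary
involution, and we use an orthonormal basis of vectors fixed by it. In this
basis $\overline R_j$ is the conjugate of $R_j$ by $J\otimes J$, namely
$(\frac12-N_j)\otimes e_j$. Hence
$$
X_j=1\otimes e_j,\qquad iY_j=N_j\otimes e_j,
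$$
and (\ref{eq:X}) is just the relation $[e_1,e_2]=2e_3$.

The matrix $i\,y\cdot Y$ has zero diagonal blocks, and its off-diagonal
$2\times2$ blocks are $\sum_j\omega^{\pm j}y_je_j$. Using
$\det(x\cdot e)=x\cdot x$, and then $(y\cdot y)^2=0$, we get
$$
\det(y\cdot Y)
=\Bigl(\sum_j\omega^{2j}y_j^2\Bigr)\Bigl(\sum_j\omega^{-2j}y_j^2\Bigr)
=\sum_jy_j^4-\sum_{j<l}y_j^2y_l^2=\frac32\sum_jy_j^4.
$$
By Proposition~\ref{prop:main} and (\ref{eq:inv}), the curve (\ref{eq:oct})
is a spectral curve for $a=12\kappa^4$. Here
$\kappa=\Gamma(\frac14)^2/8\sqrt\pi$ by (\ref{eq:kappa}), which gives

\begin{theorem}
\label{th:octa}
For
$$
a=\frac{3\,\Gamma(\frac14)^8}{1024\,\pi^2}
$$
there is an octahedrally symmetric monopole of charge $4$ with spectral
curve $\eta^4+a(\zeta^8+14\zeta^4+1)=0$.
\end{theorem}

\noindent{\bf Remark:}
The calculation in \cite{HMM} leads to $a=3I^4$, where
$I=\int_0^1(1-t^4)^{-1/2}dt$. This agrees with Theorem~\ref{th:octa}, since
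$I=\Gamma(\frac14)^2/\sqrt{32\pi}$. The value quoted there for $I$ is twice
this, so the constant printed is $16a$.

That constant does not give a monopole. Let $L^s$ be the line bundle on
$TP_1$ with transition function $\exp(s\eta/\zeta)$. By \cite{Hit1}, on any
spectral curve $L^2$ is trivial and $L^s\otimes{\cal O}(k-2)$ has no non-zero
section for $0<s<2$. The map $\eta\mapsto2\eta$ takes the curve of
Theorem~\ref{th:octa} to the curve with constant $16a$, and pulls $L$ back to
$L^2$. So $L$ is trivial on the latter curve, and $L\otimes{\cal O}(2)$ has
non-zero sections there.

\section{Icosahedral symmetry}
\label{sec:icosa}

The icosahedral group $A_5$ contains a tetrahedral group $G\cong A_4$, and
this subgroup is all we use. Suppose that a monopole of even charge $k$, with
Nahm data $T$, is invariant under $G$. Take the axes of the three half-turns
in $G$ as coordinate axes. The inverse image $\widetilde G\subset SU(2)$ then
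contains $e_1,e_2,e_3$ and $w=\frac12(1+e_1+e_2+e_3)$, and $we_1w^{-1}=e_2$,
etc. So each $e_j$ is a commutator in $\widetilde G$:
\begin{equation}
e_3=we_1w^{-1}e_1^{-1},\quad\hbox{etc.}
\label{eq:comm}
\end{equation}

The residue $R$ of $T$ at $s=0$ integrates to an irreducible representation
$\rho$ of $SU(2)$ on $\C^k$. If $q\in SU(2)$ covers the rotation $g$, then
$$
(gx)\cdot R=\rho(q)\,(x\cdot R)\,\rho(q)^{-1}\qquad(x\in\R^3).
$$
If $g\in G$, the invariance of the monopole also provides a real orthogonal
matrix $O_g$ with
$$
(gx)\cdot T(s)=O_g\,(x\cdot T(s))\,O_g^{-1}\qquad(x\in\R^3).
$$
Take residues and compare. By Schur's lemma, $\rho(q)$ is a scalar multiple
of the real matrix $O_g$ for every $q\in\widetilde G$. Scalars cancel in a
commutator, so by (\ref{eq:comm}) the three matrices $\rho(e_j)$ are real.

Since $k$ is even, $\rho(-1)=(-1)^{k-1}=-1$. The real matrices $\rho(e_j)$
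therefore satisfy the quaternion relations. They make $\R^k$ a vector space
over the quaternions, so $4$ divides $k$. This proves

\begin{theorem}
\label{th:icosa}
No monopole of charge $k\equiv2\pmod4$ has tetrahedral symmetry. In
particular, no monopole of charge $6$ has icosahedral symmetry.
\end{theorem}

\end{document}
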